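\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\oN}{\overline{N}}
\newcommand{\tz}{\tilde{\zeta}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\Xe}{X_{\mathsf e}}
\newcommand{\Xf}{X_{\mathsf f}}
\newcommand{\Xh}{X_{\mathsf h}}

\title{A short proof of S-duality for tree-level q-map spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cort\'es and Tulli proved that the S-duality action of $\SL$ on a tree-level q-map space of dimension $4n+4$ is isometric, and that it lies in a universal isometry group $G$ of dimension $3n+6$. We give a short and elementary proof of both statements. A three-line calculation shows that S-duality normalizes a nilpotent group of known isometries. It is therefore enough to test the metric along a cross-section of the orbits of that group, and there the nonlinear terms of the mirror map drop out. The same calculation gives the Lie brackets of $G$, and identifies $G$ with the semidirect product of $\mathrm{GL}^+(2,\R)$ and the nilpotent group.
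\end{abstract}

\textit{Keywords: q-map, S-duality, quaternionic K\"ahler manifolds, isometries.}

\textit{MSC class: 53C26}

\tableofcontents

\section{Introduction}

The classical hypermultiplet moduli space of type IIB string theory on a Calabi--Yau threefold inherits an isometric $\SL$-action, called S-duality, from ten dimensions \cite{BGHL}. Its metric depends only on a real cubic polynomial. The same formula, known as the tree-level q-map, produces a quaternionic K\"ahler manifold $(\oN,g)$ of dimension $4n+4$ from any projective special real (PSR) manifold of dimension $n-1\geq 0$. The metric $g$ has a solvable group $L$ of isometries of dimension $3n+5$ \cite{CDJL}, which is easy to see in the so-called type IIA coordinates. S-duality is defined in a second system, the type IIB coordinates. The difficulty in proving that it is isometric is that the two systems are related by a nonlinear ``mirror map''.

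Several arguments are known. There are supergravity derivations \cite{dWVVP,BGHL}, and proofs that lift the action to the twistor space \cite{APSV,CT23}. Alexandrov, Banerjee and Longhi \cite[Section 2.2]{ABL} substitute the full mirror map into $g$ and obtain a visibly invariant expression; the substitution itself is not written out. Cort\'es and Tulli \cite[Section 3]{CT} gave a complete differential geometric proof and determined the Lie algebra generated by $L$ and S-duality. They transport the generator $\Xf$ of the lower triangular unipotent subgroup to type IIA coordinates, compute its brackets with the generators of $L$, and evaluate $\mathcal L_{\Xf}g$ along a submanifold.

In the proof below, neither $\Xf$ nor the full metric is transported through the mirror map. We transport instead the simplest objects available, the shift symmetries, in the opposite direction. The plan is as follows.

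\begin{itemize}
\item Section \ref{review} recalls the metric, the group $L$ and a nilpotent subgroup $L_0\subset L$ of dimension $3n+2$. The orbits of $L_0$ have an obvious cross-section $\Sigma$.
\item Section \ref{sduality} contains the proof, which has two steps. S-duality normalizes $L_0$ (Proposition \ref{normalizes}), and it preserves $g$ at the points of $\Sigma$ (Proposition \ref{onsigma}). From these we obtain \cite[Theorems 3.16 and 3.17]{CT}, together with the global structure of the group:

\textbf{Theorems \ref{thm1} and \ref{thm2}}: On every tree-level q-map space of dimension $4n+4$, the S-duality action is isometric. Together with $L$, it is contained in a connected isometry group $G\cong \mathrm{GL}^+(2,\R)\ltimes L_0$ of dimension $3n+6$, whose Lie algebra is
\[
\R\ltimes\big(\mathfrak{sl}_2(\R)\ltimes(\R^n\ltimes\mathfrak h)\big).
\]
Here $\mathfrak h$ has codimension one in the Heisenberg algebra $\mathfrak{heis}_{2n+3}(\R)$.
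\end{itemize}

The ingredients have precedents. Using known isometries to reduce the problem to a submanifold is the idea of \cite[Lemma 3.14]{CT}. That the shifts form a nilpotent group normalized by S-duality is familiar in physics, see for example \cite{AB}, and is visible in the brackets of \cite[Proposition 3.10]{CT}. Formula (\ref{slice}) is the expression of \cite{ABL} evaluated on $\Sigma$, and the variable $\sqrt{\tau_2}\,t$ is used there too. Our contribution is the short route through these facts. The normalization is proved first and directly, and it then replaces both the nonlinear substitution of \cite{ABL} and the computations with $\Xf$ in \cite{CT}. No result of the papers above is assumed.

\section{The tree-level q-map metric and its known isometries}\label{review}

We follow the conventions of \cite{CT}. Indices $a,b,c$ run from $1$ to $n$, indices $i,j$ run from $0$ to $n$, and repeated indices are summed. Fix a real symmetric tensor $k_{abc}$. For vectors $u,v,w$ and a covector $\lambda$ we write
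\[
uv:=(k_{abc}u^bv^c)_{a},\qquad \lambda u=u\lambda:=\lambda_au^a,\qquad uvw:=k_{abc}u^av^bw^c .
\]
Thus $uv$ is a covector, and all products are commutative.

\subsection{The metric}

Let $h(t)=\frac16ttt$, with gradient $h'=\frac12tt$ and Hessian $h_{ab}=k_{abc}t^c$. A PSR manifold is a hypersurface $\mathcal H\subset\{h=1\}\subset\R^n$ on whose tangent spaces $-h_{ab}$ is positive definite. On $U=\R_{>0}\cdot\mathcal H$ the Hessian is then Lorentzian, and we denote its inverse by $h^{ab}$. We let $\gamma_t$ be the quadratic form $-\partial^2\log h$ at $t\in U$, that is,
\[
\gamma_t(u)=h^{-2}(h'u)^2-h^{-1}h_{ab}u^au^b .
\]
It is extended to complex vectors as a Hermitian form.

\begin{definition}
The tree-level q-map space of $\mathcal H$ is $\oN=(\R^n+iU)\times\R_{>0}\times\R^{2n+3}$, with \emph{type IIA coordinates} $(z=b+it,\rho,\zeta^i,\tz_i,\sigma)$ and the Ferrara--Sabharwal metric \cite{FS}
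\begin{equation}\label{metric}
4g=\gamma_t(db)+\gamma_t(dt)+\frac{d\rho^2}{\rho^2}+\frac{Q}{\rho}+\frac{\Theta^2}{16\rho^2},
\end{equation}
where
\[
Q=\Big(\frac{2}{K}z^i\bar z^j-N^{ij}\Big)W_i\overline W_j,\qquad
\Theta=d\sigma+\tz_id\zeta^i-\zeta^id\tz_i,\qquad W_i=d\tz_i-\mathfrak F_{ij}d\zeta^j .
\]
Here $\mathfrak F_{ij}$ is the Hessian of $\mathfrak F=-h(z)/z^0$ at $z^0=1$, the matrix $N^{ij}$ is the inverse of $N_{ij}=-2\,\mathrm{Im}\,\mathfrak F_{ij}$, and $K=N_{ij}z^i\bar z^j$.
\end{definition}

We write $\zeta=(\zeta^a)$, $\tz=(\tz_a)$, $W=(W_a)$ and $h=h(t)$. Differentiating $\mathfrak F$ gives
\begin{equation}\label{W}
W_0=d\tz_0+\tfrac13zzz\,d\zeta^0-\tfrac12zz\,d\zeta,\qquad W=d\tz-\tfrac12zz\,d\zeta^0+z\,d\zeta ,
\end{equation}
and $N_{ij}u^iu^j=-4h\,(u^0)^2+2t(u-u^0b)(u-u^0b)$. Hence $K=8h$ and
\begin{equation}\label{Q}
Q=\frac1{4h}\Big(|W_0+bW|^2+|W_0+zW|^2\Big)-\frac12h^{ab}W_a\overline W_b .
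\end{equation}

\subsection{The groups \texorpdfstring{$L$ and $L_0$}{L and L0}}\label{groups}

Consider the vector fields
\begin{equation}\label{fields}
\begin{gathered}
V_a=\partial_{b^a}+\zeta^0\partial_{\zeta^a}-k_{abc}\zeta^c\partial_{\tz_b}-\tz_a\partial_{\tz_0},\\
P_i=\partial_{\zeta^i}+\tz_i\partial_\sigma,\qquad X^i=\partial_{\tz_i}-\zeta^i\partial_\sigma,\qquad Z=\partial_\sigma ,
\end{gathered}
\end{equation}
and the generators $D,D_1$ of the scalings with the following weights:
\begin{equation}\label{weights}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
 & z&\rho&\zeta^0&\zeta&\tz&\tz_0&\sigma\\ \hline
D&0&1&\frac12&\frac12&\frac12&\frac12&1\\
D_1&1&0&-\frac32&-\frac12&\frac12&\frac32&0
\end{array}
\end{equation}
The nonzero brackets among the fields (\ref{fields}) are
\begin{equation}\label{brackets}
[P_i,X^j]=-2\delta_i^jZ,\quad [P_0,V_a]=P_a,\quad [V_a,P_b]=k_{abc}X^c,\quad [V_a,X^b]=\delta_a^bX^0 .
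\end{equation}
The fields $D$ and $D_1$ commute. Their adjoint actions multiply $V_a,P_i,X^i,Z$ by minus the weights of $z,\zeta^i,\tz_i,\sigma$ respectively.

These $3n+5$ fields are affine, and they generate a connected Lie group $L$ of transformations of $\oN$. This is the group denoted by $L=L_1\ltimes_{\varphi_h}L_2$ in \cite{CT}. Throughout, we describe the Lie algebra of a transformation group by its fundamental vector fields. The next fact is from \cite[Appendix A]{CDJL}, and we include the check because sign conventions vary.

\begin{lemma}\label{Liso}
The group $L$ acts by isometries.
\end{lemma}

\begin{proof}
Each term of (\ref{metric}) has weight zero for $D$ and $D_1$. The fields (\ref{fields}) preserve $t$, $db$, $\rho$ and $\Theta$, and $P_i,X^i,Z$ also preserve $z$ and $W_i$. Finally, (\ref{W}) gives $\mathcal L_{V_a}W=0$ and $\mathcal L_{V_a}W_0=-W_a$. So $V_a$ preserves $W_0+bW$ and $W_0+zW$, and hence $Q$.
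\end{proof}

Put $\mathfrak h=\mathrm{span}\{P_a,X^i,Z\}$ and $\R^n=\mathrm{span}\{V_a\}$; note that $P_0$ is left out. By (\ref{brackets}),
\[
\mathfrak n:=\R^n\ltimes\mathfrak h
\]
is a nilpotent ideal of dimension $3n+2$ in the Lie algebra of $L$. Let $L_0\subset L$ be the corresponding connected subgroup, and let
\[
\Sigma:=\{b=\zeta=0,\ \tz=0,\ \tz_0=\sigma=0\}\subset\oN .
\]

\begin{lemma}\label{section}
The group $L_0$ acts freely, and each of its orbits meets $\Sigma$ exactly once.
\end{lemma}

\begin{proof}
The group $L_0$ preserves $(t,\rho,\zeta^0)$. The flows of $V_a,P_a,X^i,Z$, applied in this order, move $b,\zeta,\tz_i,\sigma$ to zero. So the orbits are the level sets of $(t,\rho,\zeta^0)$. These are copies of $\R^{3n+2}$ and $\dim L_0=3n+2$, so each orbit map is a covering, and hence a bijection.
\end{proof}

\section{S-duality on tree-level q-map spaces}\label{sduality}

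\subsection{Type IIB coordinates and the action}

\begin{definition}
The \emph{type IIB coordinates} are $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, the vectors $t\in U$ and $b,c\in\R^n$, a covector $\tc=(c_a)$, and $c_0,\psi\in\R$. They are defined by the classical mirror map \cite{BGHL}
\begin{equation}\label{MM}
\begin{gathered}
z=b+it,\qquad \rho=\tfrac12\tau_2^2\,h(t),\qquad \zeta^0=\tau_1,\qquad \zeta=\tau_1b-c,\\
\tz=\tc-\tfrac12b\zeta,\qquad \tz_0=c_0+\tfrac16bb\zeta,\qquad
\sigma=-2\psi-\tau_1c_0-\tc\zeta+\tfrac16bc\zeta .
\end{gathered}
\end{equation}
\end{definition}

These equations can be solved in turn for $\tau,c,\tc,c_0,\psi$, so the coordinates are global. We form the columns
\[
x=\begin{pmatrix}c\\ b\end{pmatrix}\in\R^2\otimes\R^n,\qquad y=\begin{pmatrix}\psi\\ -c_0\end{pmatrix}\in\R^2 .
\]

\begin{definition}
The \emph{S-duality action} of $A\in\SL$ is
\begin{equation}\label{action}
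A\cdot(\tau,\,t,\,x,\,\tc,\,y)=\Big(\frac{A_{11}\tau+A_{12}}{j},\ |j|\,t,\ Ax,\ \tc,\ Ay\Big),\qquad j=A_{21}\tau+A_{22}.
\end{equation}
\end{definition}

By (\ref{MM}) we have $\Sigma=\{x=0,\ \tc=0,\ y=0\}$, so S-duality preserves $\Sigma$.

\subsection{The group \texorpdfstring{$L_0$}{L0} and S-duality}

Take $\xi=\binom uv\in\R^2\otimes\R^n$, a covector $\lambda$, and $\eta=\binom{\eta_1}{\eta_2}\in\R^2$. Writing a dot for the derivative along a vector field, we define $Y_{\xi,\lambda,\eta}$ by $\dot\tau=0$, $\dot t=0$ and
\begin{equation}\label{Y}
\dot x=\xi,\qquad \dot{\tc}=\lambda+\tfrac12\omega,\qquad \dot y=\eta+\tc\,\xi+\tfrac16\omega x,\qquad\text{where }\ \omega:=cv-bu .
\end{equation}
Here covectors are applied to columns entry by entry. The covector $\omega$ is the determinant of the columns $x$ and $\xi$, so it is unchanged when both are multiplied by $A\in\SL$. Therefore
\begin{equation}\label{equivariance}
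A_*Y_{\xi,\lambda,\eta}=Y_{A\xi,\lambda,A\eta}.
\end{equation}

\begin{proposition}\label{normalizes}
We have
\begin{equation}\label{dictionary}
Y_{\xi,\lambda,\eta}=v^aV_a-u^aP_a+\lambda_aX^a-2\eta_1Z-\eta_2X^0 .
\end{equation}
Consequently, S-duality normalizes $L_0$.
\end{proposition}

\begin{proof}
From (\ref{MM}) we read off $\partial_{c_a}=X^a$, $\partial_{c_0}=X^0$ and $\partial_\psi=-2Z$. So we may assume $\lambda=0$ and $\eta=0$, in which case
\[
\dot c=u,\qquad \dot b=v,\qquad \dot{\tc}=\tfrac12\omega,\qquad \dot\psi=\tc u+\tfrac16\omega c,\qquad \dot c_0=-\tc v-\tfrac16\omega b .
\]
Then $t,\rho,\zeta^0$ are constant, $\dot\zeta=\tau_1v-u$, and $b\dot\zeta=\omega+v\zeta$. Using this identity and $cv=\omega+bu$, we differentiate the second line of (\ref{MM}):
\begin{align*}
\dot{\tz}&=\tfrac12\omega-\tfrac12(v\zeta+b\dot\zeta)=-v\zeta,\\
\dot{\tz}_0&=-\tc v+\tfrac16b(-\omega+2v\zeta+b\dot\zeta)=-\tc v+\tfrac12bv\zeta=-v\tz,\\
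\dot\sigma&=\tc(-2u+\tau_1v-\dot\zeta)+\tfrac16\omega(-2c+\tau_1b-3\zeta)+\tfrac16(vc\zeta+bu\zeta+bc\dot\zeta)=-u\tz .
\end{align*}
In the last line the three parentheses equal $-u$, $-(c+2\zeta)$ and $\omega(c+2\zeta)+3bu\zeta$. These derivatives are the components of $v^aV_a-u^aP_a$, which proves (\ref{dictionary}).

Thus $\mathfrak n$ consists of the fields $Y_{\xi,\lambda,\eta}$. By (\ref{equivariance}) we get $A_*\mathfrak n=\mathfrak n$, and so $AL_0A^{-1}=L_0$.
\end{proof}

\subsection{The metric along \texorpdfstring{$\Sigma$}{Sigma}}

\begin{proposition}\label{onsigma}
For $A\in\SL$ and $p\in\Sigma$, the forms $A^*g$ and $g$ agree on the whole tangent space $T_p\oN$.
\end{proposition}

\begin{proof}
At $b=0$ we have $z=it$, and (\ref{W}) becomes
\begin{gather*}
W_0=d\tz_0+h'd\zeta-2ih\,d\zeta^0,\qquad W=d\tz+h'd\zeta^0+it\,d\zeta,\\
W_0+zW=d\tz_0-h'd\zeta+i(t\,d\tz+h\,d\zeta^0).
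\end{gather*}
Insert these in (\ref{Q}) and use $h^{ab}h'_b=\frac12t^a$ and $h't=3h$. The mixed terms cancel, leaving
\[
2Q=h\big((d\zeta^0)^2+\gamma_t(d\zeta)\big)+h^{-1}\big(d\tz_0^{\,2}+q_t(d\tz)\big),\qquad
q_t(\lambda):=\tfrac12(t\lambda)^2-h\,h^{ab}\lambda_a\lambda_b .
\]
At points of $\Sigma$, the terms of (\ref{MM}) of degree at least two in $(x,\tc,y)$ have zero differential. Hence
\[
d\zeta^0=d\tau_1,\quad d\zeta=\tau_1db-dc,\quad d\tz=d\tc,\quad d\tz_0=dc_0,\quad \Theta=-2(d\psi+\tau_1dc_0).
\]
Since $2\rho=\tau_2^2h$, the metric (\ref{metric}) at these points is
\[
4g=\gamma_t(dt)+\frac{d\rho^2}{\rho^2}+\frac{d\tau_1^2}{\tau_2^2}+\frac{\gamma_t(dc-\tau db)}{\tau_2^2}
+\frac{q_t(d\tc)}{\tau_2^2h^2}+\frac{|d\psi+\tau dc_0|^2}{\tau_2^4h^2}.
\]
Now put $s=\sqrt{\tau_2}\,t$, $\ell=d\log\tau_2$ and $\mu=d\log h(s)$. The quantities $h,\gamma_t,q_t$ are homogeneous in $t$ of degrees $3,-2,2$. For the bilinear form of $\gamma_s$, Euler's identity gives $\gamma_s(s,ds)=\mu$ and $\gamma_s(s,s)=3$. So
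\[
\gamma_t(dt)+\frac{d\rho^2}{\rho^2}=\gamma_s\big(ds-\tfrac12\ell s\big)+\big(\mu+\tfrac12\ell\big)^2=\gamma_s(ds)+\mu^2+\ell^2 ,
\]
and at every point of $\Sigma$ we obtain
\begin{equation}\label{slice}
4g=\frac{|d\tau|^2}{\tau_2^2}+\gamma_s(ds)+\mu^2+\frac{q_s(d\tc)}{h(s)^2}
+\frac{\gamma_s(dc-\tau db)}{\tau_2}+\frac{|d\psi+\tau dc_0|^2}{\tau_2\,h(s)^2}.
\end{equation}
The first term is the hyperbolic metric. The action (\ref{action}) divides $\tau_2$ by $|j|^2$, fixes $s$ and $\tc$, and divides $dc-\tau db$ and $d\psi+\tau dc_0$ by $j$. Every term on the right of (\ref{slice}) is therefore invariant. Since $A$ preserves $\Sigma$, the claim follows.
\end{proof}

\subsection{The universal group of dimension \texorpdfstring{$3n+6$}{3n+6}}

\begin{theorem}\label{thm1}
On every tree-level q-map space $(\oN,g)$, the S-duality action is isometric.
\end{theorem}

\begin{proof}
Let $A\in\SL$ and $\nu\in L_0$. By Proposition \ref{normalizes}, $\nu'=A\nu A^{-1}$ lies in $L_0$, so Lemma \ref{Liso} gives $\nu^*A^*g=A^*\nu'^*g=A^*g$. Thus the tensor $A^*g-g$ is $L_0$-invariant. It vanishes at the points of $\Sigma$ by Proposition \ref{onsigma}, and $\Sigma$ meets every orbit by Lemma \ref{section}. Hence $A^*g=g$.
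\end{proof}

Let $X_m$ be the fundamental vector field of $m\in\mathfrak{sl}_2(\R)$, so that $[X_m,X_{m'}]=-X_{[m,m']}$. We use the basis
$\mathsf e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$\mathsf f=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$,
$\mathsf h=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

\begin{theorem}\label{thm2}
Let $(\oN,g)$ be the tree-level q-map space of a PSR manifold of dimension $n-1\geq0$. Then $L$ and S-duality are contained in a connected Lie group of isometries
\[
G=(\R_{>0}\times\SL)\ltimes L_0\cong\mathrm{GL}^+(2,\R)\ltimes L_0
\]
of dimension $3n+6$. Its Lie algebra is
\begin{equation}\label{g}
\mathfrak g=\R D\ltimes\big(\mathfrak s\ltimes(\R^n\ltimes\mathfrak h)\big),\qquad \mathfrak s=\mathrm{span}\{\Xe,\Xf,\Xh\}\cong\mathfrak{sl}_2(\R).
\end{equation}
We have $\Xe=P_0$ and $\Xh=D-D_1$, and the brackets are those of Section \ref{groups} together with
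\begin{equation}\label{newbrackets}
\begin{gathered}
{}[\Xe,\Xf]=-\Xh,\qquad [\Xh,\Xf]=2\Xf,\qquad [D,\Xf]=\tfrac12\Xf,\\
{}[\Xf,P_a]=V_a,\qquad [\Xf,Z]=-\tfrac12X^0,\qquad [\Xf,V_a]=[\Xf,X^i]=0 .
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
The nonzero components of $\Xe$ are $\dot\tau_1=1$, $\dot c=b$ and $\dot\psi=-c_0$. By (\ref{MM}), its nonzero type IIA components are $\dot\zeta^0=1$ and $\dot\sigma=c_0+\frac16bb\zeta=\tz_0$. So $\Xe=P_0$.

Let $r\in\R_{>0}$ act by $(\tau,t,x,\tc,y)\mapsto(\tau,rt,rx,r^2\tc,r^3y)$, with generator $D'$. This action commutes with S-duality. The mirror map is homogeneous for both $D'$ and $\Xh$, and the weights of $(z,\rho,\zeta^0,\zeta,\tz,\tz_0,\sigma)$ are $(1,3,0,1,2,3,3)$ and $(-1,1,2,1,0,-1,1)$ respectively. Comparison with (\ref{weights}) gives
\[
D'=3D+D_1,\qquad \Xh=D-D_1,\qquad\text{hence}\quad 4D=D'+\Xh .
\]
In particular, $\R_{>0}$ acts through $L$, so it is isometric and normalizes $L_0$.

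By Proposition \ref{normalizes} and Theorem \ref{thm1}, the connected Lie group $G=(\R_{>0}\times\SL)\ltimes L_0$ acts isometrically. Its dimension is $4+(3n+2)$. It contains $L$, because its Lie algebra contains $\mathfrak n$, $P_0$, $D$ and $D_1$. To see that the action is effective, suppose that $(r,A)$ acts in the same way as some $\nu\in L_0$. Then $\nu$ preserves $\Sigma$, so $\nu=1$ by Lemma \ref{section}. Hence $rAx=x$ for all $x$, which forces $r=1$ and $A=1$.

The subalgebra $\mathfrak s\ltimes\mathfrak n$ is an ideal complementary to $\R D'$, and so also to $\R D$. This proves (\ref{g}). The first line of (\ref{newbrackets}) follows from the relations of $\mathfrak{sl}_2(\R)$ and $[D',\mathfrak s]=0$. Differentiating (\ref{equivariance}) gives $[X_m,Y_{\xi,\lambda,\eta}]=-Y_{m\xi,0,m\eta}$. For $m=\mathsf f$ this is the second line, by (\ref{dictionary}).
\end{proof}

\begin{remark}
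By (\ref{action}) and Lemma \ref{section}, the orbits of $G$ are the fibers of the projection $\oN\to\mathcal H$ given by $t/h(t)^{1/3}$. The orbits of $\SL\ltimes L_0$ are the level sets of $s=\sqrt{\tau_2}\,t$. The orbit space of this subgroup is thus $U\cong\R_{>0}\times\mathcal H$, and not $\mathcal H$ as stated in the proof of \cite[Theorem 3.21]{CT}. This affects the volumes of the lattice quotients considered there, which we do not treat. It has no bearing on the two theorems above.
\end{remark}

\end{document}
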